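\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\cS{\mathcal S}
\def\cB{\mathcal B}
\def\ph{\varphi}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title[The Markov gap of Chern insulators]{An entropic uncertainty principle\\
and the Markov gap of Chern insulators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the lower bound conjectured by Siva, Zou, Soejima, Mong and Zaletel
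for the Markov gap of a Chern insulator: no many-body disentanglers acting at
the trijunctions can bring it asymptotically below $\frac{|\nu|}{3}\ln 2$,
where $\nu$ is the Chern number. This follows from an uncertainty principle for
the two conditional mutual informations at a point where four regions meet.
\end{abstract}

\keywords{entropy, uncertainty principle, Markov gap, Chern number, modular flow}

\maketitle

\section{Introduction and main result}

A pure state of finitely many fermionic modes is a unit vector $\Psi$ of
definite parity in their Fock space. Each set $X$ of modes has a marginal
$\rho_X$ and an entropy $S(X)=-\Tr\rho_X\ln\rho_X$. Two combinations of these
entropies will concern us.
\begin{itemize}
\item The \emph{conditional mutual information}
$I(A:C|B)=S(AB)+S(BC)-S(B)-S(ABC)$. It is non-negative by strong
subadditivity.
\item The \emph{Markov gap} \cite{DF,HPS,Zou}. Give each mode $c$ of $AB$ a
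mirror mode $c_*$, and form the canonical purification
$\widehat\Psi=\rho_{AB}^{1/2}\prod_c(1+c^\dagger c_*^\dagger)|0\ra$ on
$ABB_*A_*$. Then
$$
h(A:B)=S(AA_*)_{\widehat\Psi}-S(A)-S(B)+S(AB).
$$
\end{itemize}
Unitaries on Fock space are always even below, and tensor products are graded.

We call a projection $P$ on $\ell^2(\Z^2,\C^d)$ \emph{local} if its kernel
satisfies $\|P(x,y)\|\leq Ce^{-|x-y|/C}$. Such a projection has a Chern number
$\nu\in\Z$, see \cite[App.~C]{Kitaev}, and its quasi-free state $\Omega$ is a
\emph{Chern insulator}. No periodicity is assumed.

\begin{thm}\label{thm:gap}
Let $A,B$ be adjacent $L\times L$ squares, and $N,N'$ the ends of their common
side. Let $U,U'$ be arbitrary unitaries acting within distance $o(L)$ of $N$ and
$N'$ respectively, where any number of empty ancillary modes may be added. Then
in the state $UU'\Omega$ one has
\begin{equation}\label{eq:gap}
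\liminf_{L\to\infty}h(A:B)\geq\frac{|\nu|}{3}\ln 2 .
\end{equation}
\end{thm}

Siva, Zou, Soejima, Mong and Zaletel conjectured in \cite{Siva} that the right
side is the infimum of $h$ over the \emph{disentanglers} $U,U'$. They gave a
physical construction reaching this value, and expected that no other choice
does better. Theorem~\ref{thm:gap} proves this expectation. The states
$UU'\Omega$ need not be quasi-free, so the problem does not reduce to one on
covariance matrices.

We obtain \eqref{eq:gap} from a statement on a single junction. Let $\Sigma$ be
a polyhedral $2$-sphere. A \emph{region} is a finite union of open simplices of
some rectilinear triangulation. We consider families of states $\Psi=\Psi_L$
whose modes are located at points of $\Sigma$, and write $\approx$ for equality
up to an error of norm $o(1)$ as $L\to\infty$.

For instance $\Omega$ is such a family on $\R^2\cup\{\infty\}$. The site $x$ is
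placed at $x/L$, and the regions are the bounded polygonal sets and their
complements. To stay in finite dimension, we take a box $\Lambda$ containing all
the bounded regions in use, restrict $P$ to the invariant space
$\ell^2(\Lambda)+P\ell^2(\Lambda)$, and place at $\infty$ the modes orthogonal
to $\ell^2(\Lambda)$. Then $\Omega$ is a Slater vector.

\begin{defn}\label{def:family}
We say that $\Psi$ is a \emph{Chern family} of index $\nu$ if the following
holds.
\begin{enumerate}
\item Some disc of $\Sigma$ is identified with a polygonal disc of $\R^2$, on
which the modes and the marginal of $\Psi$ are those of $\Omega$ for large $L$.
\item Given disjoint closed regions $K_0,K_1$ and a finite partition into
regions, there are unitaries $\cS$ on two copies of the system with
$$
\cS(\Psi\otimes\Psi)\approx\Psi\otimes\Psi .
$$
Up to a phase, $\cS$ is a product of unitaries on the cells of a finer
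partition. It is the identity on $K_0$, and the exchange of copies
$(c,c')\mapsto(c',-c)$ on $K_1$.
\end{enumerate}
\end{defn}

A \emph{junction} at $N\in\Sigma$ is a pair of partitions
$(A_j,B_j,C_j,D_j)$, $j=0,1$, of $\Sigma$ into regions, with these properties.
They coincide near $N$, where they consist of four sectors in this cyclic order.
The closures of $B_0$ and $D_0$ meet only at $N$, and so do those of $A_1$ and
$C_1$. Away from $N$, more than two parts of a partition meet only at two triple
points, of types $ABC$ and $ACD$ for $j=0$, and of types $ABD$ and $BCD$ for
$j=1$. We set
$$
I_0=I(B_0:D_0|A_0),\qquad I_1=I(A_1:C_1|B_1),\qquad
H(\mu)=-\mu\ln\mu-(1-\mu)\ln(1-\mu).
$$

\begin{thm}\label{thm:main}
For any junction in a Chern family of index $\nu\neq0$, and any $0<\mu<1$,
\begin{equation}\label{eq:main}
\liminf_{L\to\infty}\bigl((1-\mu)I_0+\mu I_1\bigr)\geq\frac{|\nu|}{6}H(\mu).
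\end{equation}
Equivalently,
$\limsup\bigl(e^{-6I_0/|\nu|}+e^{-6I_1/|\nu|}\bigr)\leq1$.
\end{thm}

The two forms are related by the Gibbs formula
$\ln(e^{-p}+e^{-q})=\max_\mu\,(H(\mu)-(1-\mu)p-\mu q)$. They express an
uncertainty principle: a chiral state cannot be nearly Markov across both
diagonals of a junction.

\section{First examples}

\subsection{Chern insulators}

The exchange in Definition~\ref{def:family} comes from a slow rotation between
the two copies. Local permutations of copies were used by Sopenko
\cite{Sopenko} to define an index of invertible phases. Here we also need them
to respect a given partition.

\begin{prop}\label{prop:swap}
Let $\theta$ be a Lipschitz function on $\R^2$, constant on the unbounded cell
of a given partition into regions. There are number preserving quasi-free
unitaries $\cS_\theta=\prod_X\cS_{\theta,X}$, with one factor for each cell $X$,
such that up to a phase
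$$
\|\cS_\theta(\Omega\otimes\Omega)-\Omega\otimes\Omega\|\leq CL^{-1/2}.
$$
The factor $\cS_{\theta,X}$ only depends on $\theta|_X$. It is the rotation of
the two copies by the angle $\theta$ if $\theta$ is constant on $X$.
\end{prop}

\begin{proof}
Let $Q=P\oplus P$, let $R$ rotate the two copies by $\theta(x/L)$ at the site
$x$, and put $Y=RQR^*-Q$. The kernel of $Y$ is bounded by
$CL^{-1}e^{-|x-y|/C}$, and vanishes when $|x|,|y|>CL$. Hence $\|Y\|\leq C/L$,
and $\|Y\|_2\leq C$ in Hilbert--Schmidt norm.

As $Q+Y$ is a projection, the diagonal blocks of $Y$ relative to $Q$ are those
of $Y^2$ up to sign. The off-diagonal part of $Y$ is $-[G,Q]$, where $G=[Q,Y]$
is skew-adjoint. Therefore
$$
\|e^G(Q+Y)e^{-G}-Q\|_2\leq C\|Y\|\,\|Y\|_2\leq C/L .
$$
Write $X$ also for the projection on a cell, and let $G'=\sum_X[XQX,XYX]$. The
kernel of $G-G'$ is $O(1/L)$. It decays exponentially both in $|x-y|$ and in the
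distance from $x$ to the cell boundaries, whose length is $O(L)$. Thus
$\|G-G'\|_2\leq CL^{-1/2}$.

We take for $\cS_\theta$ the second quantization of $e^{G'}R$. The estimate
follows, since the Slater vectors of two projections $Q,Q'$ of equal rank satisfy
$|\la\Phi,\Phi'\ra|^2\geq1-\frac12\|Q-Q'\|_2^2$.
\end{proof}

It follows that $\Psi=UU'\Omega$ is a Chern family. Indeed, enlarge $K_0,K_1$
until $N,N',\infty$ are interior to their union, and take $\theta=0$ on $K_0$
and $\theta=\pi/2$ on $K_1$. For a partition refining $K_0$ and $K_1$, and for
large $L$, the unitary $\cS_\theta$ commutes with $U\otimes U$ and
$U'\otimes U'$.

\begin{cor}\label{cor:four}
Let $A,B,C,D$ be the four $L\times L$ squares around the origin, in cyclic
order, and let $U$ be any unitary acting within distance $o(L)$ of the origin,
ancillas allowed. If $\nu\neq0$, then in the state $U\Omega$
\begin{equation}\label{eq:four}
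e^{-6I(A:C|B)/|\nu|}+e^{-6I(B:D|A)/|\nu|}\leq1+o(1).
\end{equation}
\end{cor}

This is Theorem~\ref{thm:main}, with the outside of the squares added to $C$
for $j=0$ and to $D$ for $j=1$.

\subsection{Canonical purifications and the Markov gap}

We deduce Theorem~\ref{thm:gap}. Let $\Psi=UU'\Omega$. Its canonical
purification $\widehat\Psi$ lives on the sphere $\Sigma$ obtained by gluing the
rectangle $AB$ to its mirror image along the boundary. We check that it is a
Chern family. Condition (1) holds for any closed disc inside $A$.

For (2), enlarge $K_0,K_1$ to cover neighbourhoods of $N,N'$, and choose
$\theta$ on $\Sigma$ as before. Its restrictions $\theta^\pm$ to the two sheets
agree on the boundary of the rectangle. Extend them outside by one and the same
Lipschitz function, constant near $N,N',\infty$. Take a partition of the plane
which refines the rectangle and the data on both sheets, and has small cells
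around $N,N',\infty$. Proposition~\ref{prop:swap} gives two approximate
symmetries of $\Psi\otimes\Psi$, with the same factor outside $AB$. Let
$\cS^\pm$ be their factors on $AB$, phases included, and
$r=(\rho_{AB}\otimes\rho_{AB})^{1/2}$. Then
$$
\|(\cS^+-\cS^-)r\|_2=\|(\cS^+-\cS^-)(\Psi\otimes\Psi)\|\to0 .
$$
Moreover $\|\cS^-r\,\cS^{-*}-r\|_2\to0$, by the Powers--St\o rmer inequality
$\|\sqrt\rho-\sqrt\sigma\|_2^2\leq\|\rho-\sigma\|_1$. So
$\|\cS^+r\,\cS^{-*}-r\|_2\to0$. This is (2). Indeed $r$ represents
$\widehat\Psi\otimes\widehat\Psi$, and right multiplication by $\cS^{-*}$ is a
product of unitaries on the mirror cells, equal to the rotation by $\theta^-$
where this function is constant.

Now put $C=B_*$ and $D=A_*$. The regions $A,B,C,D$ are four lunes from $N$ to
$N'$. Since $\widehat\Psi$ is pure, with $S(A_*)=S(A)$ and $S(B_*)=S(B)$, we have
$h(A:B)=I(B:D|A)=I(A:C|B)$. Cut each lune $X$ along the equator into $X^n$ and
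$X^s$. The chain rule and strong subadditivity give
\begin{align*}
h(A:B)&\geq I(B^n:D^n|A)+I(B^s:D^s|AB^nD^n),\\
h(A:B)&\geq I(A^n:C^n|B)+I(A^s:C^s|BA^nC^n).
\end{align*}
The first terms are the numbers $I_0,I_1$ of a junction at $N$, and the second
terms are those of a junction at $N'$. By \eqref{eq:main} with $\mu=1/2$, each
pair has sum at least $\frac{|\nu|}3\ln2-o(1)$. This proves \eqref{eq:gap}.

\begin{rem}
Two copies of a quasi-free superconductor with Majorana Chern number $\nu$ form
a Chern insulator of index $\nu$, after an on-site change of modes. Since $h$ is
additive, Theorem~\ref{thm:gap} holds for superconductors with the constant
$\frac{|\nu|}{6}\ln2$. In both cases the bound is $\frac{|c_-|}{3}\ln2$, where
$c_-$ is the chiral central charge.
\end{rem}

\subsection{Earlier results}

Zou, Siva, Soejima, Mong and Zaletel \cite{Zou} characterized the states with
$h=0$. The conjecture of \cite{Siva} predicts the value $\frac{c_+}{3}\ln2$ for
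any gapped phase, where $c_+$ is the least total central charge of an edge. It
is proved there for string-net states, for which $c_+=0$. For Chern insulators
$c_+=|\nu|$, and it is tested by numerical minimization over quasi-free
disentanglers. Theorem~\ref{thm:gap} gives the conjectured constant as a lower
bound for all disentanglers.

Kim, Li, Lin, McGreevy and Shi \cite{KLLMS} define an entanglement central
charge $\mathfrak c_{\rm tot}$ by an equation of the form
$e^{-6I_0/\mathfrak c_{\rm tot}}+e^{-6I_1/\mathfrak c_{\rm tot}}=1$. Li, Lin,
Alavirad and McGreevy \cite{LLAM} minimize it over unitaries at a corner. They
relate the positivity of the minimum to the absence of a gapped boundary, and
predict from a bulk--edge hypothesis that the minimum is $c_+$. In these terms,
Corollary~\ref{cor:four} says that $\mathfrak c_{\rm tot}\geq|\nu|-o(1)$ for all
such unitaries, without that hypothesis.

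\section{Proof of Theorem~\ref{thm:main} and related comments}

The numbers $I_0$ and $I_1$ are boundary derivatives of two bounded holomorphic
functions on a strip. We shall embed these in one function of two variables, at
the price of a phase proportional to $\nu$, and then interpolate. The last step
is Hirschman's form of the three lines theorem \cite{Hirschman}, as used by
Sutter, Berta and Tomamichel \cite{SBT} for the multivariate Golden--Thompson
inequality.

\subsection{Modular flows}

We use the instantaneous modular flows of Li, Lin, McGreevy and Shi
\cite{LLMS},
$$
\ph_X^s\Phi=\rho_X^{-is}\Phi\qquad(s\in\R).
$$
Here $\rho_X$ is the marginal of $\Phi$ itself, and powers are taken on the
support. These non-linear maps form a one-parameter group and commute with
phases. The Schmidt decomposition gives two rules.
\begin{itemize}
\item[(F1)] One has $\ph_\emptyset={\rm id}$ and $\ph_X=\ph_{X^c}$, and $\ph_X$
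preserves the marginals on $X$ and $X^c$. Flows of disjoint sets commute.
\item[(F2)] If a unitary $V$ carries the algebras of $X,X^c$ onto those of
$Y,Y^c$, then $V\ph_X^s=\ph_Y^sV$. Moreover
$\ph^s_{X\sqcup X'}(\Phi\otimes\Phi')=\ph^s_X\Phi\otimes\ph^s_{X'}\Phi'$.
\end{itemize}
A \emph{word} is a finite composition of flows. From now on, constants and
errors are uniform for bounded times.

\begin{lemma}\label{lem:lip}
Any word $w$ satisfies
$|\la w\Phi,w\Phi'\ra-\la\Phi,\Phi'\ra|\leq C\|\Phi-\Phi'\|^2$, with $C$
independent of the dimension. In particular $w$ is Lipschitz.
\end{lemma}

\begin{proof}
It is enough to treat one flow. Write $\Phi=\sum\sigma_ie_i\otimes f_i$ and
$\Phi'=\sum\tau_je_j'\otimes f_j'$ in complete Schmidt bases, padding with zeros.
Put $u_{ij}=\la e_i,e_j'\ra$, $v_{ij}=\la f_j',f_i\ra$, $\alpha=(u+v)/2$ and
$\beta=(u-v)/2$. Dropping indices in the sums over $i,j$, we have
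$$
\|\Phi-\Phi'\|^2=\sum(\sigma-\tau)^2|\alpha|^2+(\sigma+\tau)^2|\beta|^2 .
$$
The difference to be estimated is $\sum c\,u\bar v$, where
$$
c=\sigma\tau\bigl((\tau/\sigma)^{-2is}-1\bigr)
=is(\sigma^2-\tau^2)+O((\sigma-\tau)^2)
$$
and $u\bar v=(|\alpha|^2+|\beta|^2)-2|\beta|^2+2i\im(\beta\bar\alpha)$. The
matrix $|\alpha_{ij}|^2+|\beta_{ij}|^2$ is doubly stochastic, so its sum against
$\sigma_i^2-\tau_j^2$ vanishes. The remaining terms are bounded by
$$
C\sum(\sigma-\tau)^2(|\alpha|^2+|\beta|^2)
+|\sigma^2-\tau^2|\,(|\beta|^2+|\alpha\beta|)\leq C\|\Phi-\Phi'\|^2 .\qedhere
$$
\end{proof}

The next lemma is a form of the operator inequality of Lin, Kim and Hsieh
\cite{LKH}.

\begin{lemma}\label{lem:LKH}
For any states $\rho,\sigma$ and disjoint sets $A,B,C$,
$$
\|\rho_{AB}^z\,\rho_A^{-z}\sigma_C^{-z}\sigma_{BC}^z\|\leq1\qquad
(0\leq\re z\leq\tfrac12).
$$
\end{lemma}

\begin{proof}
A Jordan--Wigner transformation in the order $A,B,C$ reduces this to ordinary
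tensor products. By the three lines theorem we may assume $\re z=1/2$. In a basis
of the factor $B$, let $M_{ij}$ and $M'_{jk}$ be the entries of
$\rho_{AB}^z\rho_A^{-z}$ and $\sigma_C^{-z}\sigma_{BC}^z$. They act on $A$ and
$C$ respectively, hence commute, and they satisfy $\sum M_{ij}^*M_{ij}\leq1$ and
$\sum M'_{jk}M'^*_{jk}\leq1$. By Cauchy--Schwarz,
$$
|\la\xi,MM'\eta\ra|=\Bigl|\sum_{i,j,k}\la M'^*_{jk}\xi_i,M_{ij}\eta_k\ra\Bigr|
\leq\|\xi\|\,\|\eta\| .\qedhere
$$
\end{proof}

\subsection{Locality}

A \emph{colouring} $\kappa$ is a map from $\Sigma$ to a finite set, whose fibres
are regions. We label the flows of a word $w$ by sets of colours, and write
$w[\kappa]$ for the resulting map. We say that $w$ is \emph{trivial} on a set of
colours if it reduces to the identity by (F1) once the other colours are deleted.
It is trivial \emph{at a point} if it is trivial on the colours present near that
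point. Two families \emph{agree} on a region if their marginals there differ by
$o(1)$ in trace norm.

Suppose that $\kappa=\kappa'$ outside $K_0\cup K_1$. Let
$\tilde\kappa,\tilde\kappa'$ be obtained by exchanging their values on $K_1$, and
choose $\cS$ for a partition refining both colourings. Then (F2) and
Lemma~\ref{lem:lip} give
\begin{equation}\label{eq:paste}
\cS\bigl(w[\kappa]\Psi\otimes w[\kappa']\Psi\bigr)\approx
w[\tilde\kappa]\Psi\otimes w[\tilde\kappa']\Psi .
\end{equation}

\begin{lemma}\label{lem:loc}
Let $\Psi$ be a Chern family.
\begin{enumerate}
\item[(a)] If $\kappa=\kappa'$ near a point, then $w[\kappa]\Psi$ and
$w[\kappa']\Psi$ agree near it. In particular $w[\kappa]\Psi$ agrees with $\Psi$
near any point where $w$ is trivial.
\item[(b)] Let $\Phi,\Phi'$ be images of $\Psi$ by words, and $W$ a region. If
each point of $\overline W$ has a neighbourhood $O$ such that they agree on
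$W\cap O$, then they agree on $W$.
\item[(c)] If $w$ is trivial at every point, then
$w[\kappa]\Psi\approx\lambda\Psi$ with $\lambda=\la\Psi,w[\kappa]\Psi\ra$. Moving
$\kappa$ by a piecewise linear isotopy changes $\lambda$ by $o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $K_1$ be a small neighbourhood of the point, and $K_0$ the complement of
a slightly larger one. By \eqref{eq:paste}, $\cS$ nearly fixes
$w[\kappa]\Psi\otimes w[\kappa']\Psi$, while it exchanges the two marginals on
$K_1$. For the last claim, take a colouring $\kappa'$ which only uses the colours
present near the point.

(b) Suppose that $\Phi,\Phi'$ agree on $W\cap O$ and on $W\cap O'$, for open
regions $O,O'$. We show that they agree on $W\cap K$ for any closed region
$K\subset O\cup O'$. The claim then follows by induction on a finite cover.

Take $K_0=K\setminus O'$, $K_1=K\setminus O$, and a partition refining all the
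regions involved. By \eqref{eq:paste}, $\cS$ nearly fixes both $\Phi\otimes\Phi$
and $\Phi'\otimes\Phi'$. If an observable $M$ with $\|M\|\leq1$ acts on $W\cap K$
in the first copy, then $\cS^*M\cS$ acts on $W\cap O$ in the first copy and on
$W\cap O'$ in the second. Its expectations in $\Phi\otimes\Phi$ and
$\Phi'\otimes\Phi'$ thus differ by $o(1)$, uniformly in $M$.

(c) The first claim is (a) and (b) with $W=\Sigma$. By compactness, an isotopy
splits into finitely many moves $\kappa\to\kappa'$ of the following kind. The
colouring only changes in a closed region $K_1$. This lies in an open region $O$
whose colours, before and after the move, belong to a set on which $w$ is
trivial. Extend $\kappa'|_O$ to $\Sigma$ by one of these colours, and apply
\eqref{eq:paste} to $\kappa$ and this extension, with $K_0=O^c$. We get
$$
\cS(w[\kappa]\Psi\otimes\Psi)\approx w[\kappa']\Psi\otimes\Psi .
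$$
It remains to take the scalar product with
$\cS(\Psi\otimes\Psi)\approx\Psi\otimes\Psi$.
\end{proof}

\subsection{A function of two variables}

Given a junction, colour each point by the pair of parts containing it. Define
\begin{gather*}
x_j^s=\ph^s_{A_jB_j},\qquad y_j^s=\ph^s_{B_jC_j},\qquad
z_0^s=\ph^s_{A_0}\ph^s_{C_0},\qquad z_1^s=\ph^s_{B_1}\ph^s_{D_1},\\
w_j^s=x_j^s\,z_j^{-s}\,y_j^s,\qquad v^t=(w_0^t)^{-1}w_1^t .
\end{gather*}
By (F1), $w_0^s$ is the identity when $B_0$ or $D_0$ is empty, and so is $w_1^s$
when $A_1$ or $C_1$ is empty. Hence $w_j^s$ and $v^t$ are trivial at every point
other than $N$. On the four colours present at $N$, the word $v^t$ reduces to
$z_0^tz_1^{-t}$. This is a one-parameter group, and it preserves the marginal on
each of the four colours. Thus $(v^{s+t})^{-1}v^sv^t$ is trivial everywhere, and
acts on $\Psi$ by a phase. We compute this phase in \S\ref{sec:phase}.

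\begin{prop}\label{prop:phase}
One has $v^sv^t\Psi\approx e^{iJst}v^{s+t}\Psi$, where $J=\pm\pi\nu/3$.
\end{prop}

Let $\cB$ be the set of holomorphic functions bounded by $1$ on the strip
$0<\im s<1/2$, identified with their boundary values on $\R$. It is convex and
weak-$*$ closed in $L^\infty(\R)$. We put
$$
g_j(s,t)=\la x_j^{-s}\Psi,\;x_j^{-s}w_j^sv^t\Psi\ra,\qquad
m(s)=\re\bigl(2-g_0(s,0)-g_1(s,0)\bigr).
$$

\begin{lemma}\label{lem:g}
These functions have the following properties.
\begin{enumerate}
\item[(a)] Up to $o(1)$, $g_j(\cdot,t)$ belongs to $\cB$. For $t=0$ this is
exact, and $g_j(iy,0)=1-I_jy+o(y)$ as $y\to0$ with $L$ fixed.
\item[(b)] $g_1(s,t)\approx e^{iJst}g_0(s,s+t)$.
\item[(c)] For $0<|s|\leq1$ and $t$ between $0$ and $s$,
\begin{equation}\label{eq:affine}
\Bigl|g_0(s,t)-\Bigl(1-\frac ts\Bigr)g_0(s,0)-\frac ts\,g_1(s,0)\Bigr|
\leq C\Bigl(m(s)+\frac1{|s|}\int_{-|s|}^{|s|}m+s^2\Bigr)+o(1).
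\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\rho$ and $\sigma$ denote the marginals of $\Psi$ and $v^t\Psi$. These
two families agree near each point other than $N$. They also agree on $A_0$ and
on $B_1$ near $N$: apply Lemma~\ref{lem:loc}(a) with a colouring which only uses
the four colours present there. By Lemma~\ref{lem:loc}(b), they agree on $A_0$
and on $B_1$. Omitting the index $0$ on regions, (F1) gives
$$
g_0(s,t)=\la\Psi,\rho_{AB}^{-is}\sigma_A^{is}\sigma_C^{is}\sigma_{BC}^{-is}\,
v^t\Psi\ra .
$$
Replacing $\sigma_A^{is}$ by $\rho_A^{is}$ changes this number by at most
$$
\|(\rho_A^{is}-\sigma_A^{is})\sigma_A^{1/2}\|_2
\leq\|\rho_A^{1/2+is}-\sigma_A^{1/2+is}\|_2+\|\rho_A^{1/2}-\sigma_A^{1/2}\|_2 .
$$
This tends to $0$, by Lemma~\ref{lem:lip} for the vectors
$\rho_A^{1/2},\sigma_A^{1/2}$ and the Powers--St\o rmer inequality. The modified
function lies in $\cB$ by Lemma~\ref{lem:LKH} with $z=-is$. For $t=0$ nothing has
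been modified, and the derivative in $z$ at $0$ is
$S(A)+S(C)-S(AB)-S(BC)=-I_0$. For $g_1$ we use $y_1=\ph_{A_1D_1}$, and replace
$(A,B,C)$ by $(B_1,A_1,D_1)$.

(b) Let $\Phi=w_0^sv^{s+t}\Psi$. Since $w_1^s=w_0^sv^s$,
Proposition~\ref{prop:phase} gives $w_1^sv^t\Psi\approx e^{iJst}\Phi$. So we must
show that
\begin{equation}\label{eq:indep}
\la x_1^{-s}\Psi,x_1^{-s}\Phi\ra\approx\la x_0^{-s}\Psi,x_0^{-s}\Phi\ra .
\end{equation}
By Lemma~\ref{lem:loc}, $\Phi$ agrees with $\Psi$ outside a small closed
neighbourhood $K_1$ of $N$. Uhlmann's theorem gives $\Phi\approx V\Psi$ for a
unitary $V$ on $K_1$, which can be taken even as both vectors have the same
parity. Let $K_0$ be the complement of a slightly larger neighbourhood, where the
two partitions still coincide. Then $\cS$ commutes with the flow of
$A_0B_0\sqcup A_1B_1$ on the two copies. It nearly fixes $\Psi\otimes\Psi$, and
nearly sends $\Psi\otimes V\Psi$ to $V\Psi\otimes\Psi$. This gives
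\eqref{eq:indep}.

(c) Put $d_j(s)=\|w_j^s\Psi-\Psi\|$, $e(t)=\|v^t\Psi-\Psi\|$ and
$q(t)=\la\Psi,v^t\Psi\ra-1$. As words are Lipschitz, $d_j^2\leq Cm$ and
$e^2\leq Cm$. Proposition~\ref{prop:phase} gives
$$
e(t)\leq C\bigl(e(t')+e(t-t')+s^2\bigr)+o(1)
$$
for $t,t'$ between $0$ and $s$. Squaring and averaging over $t'$, we see that
$e(t)^2$ is bounded by the right side of \eqref{eq:affine}. We call that side
$\varepsilon$.

If $\|\beta\|=1$, then
$\la\alpha,\gamma\ra=\la\alpha,\beta\ra+\la\beta,\gamma\ra-1
+\la\alpha-\beta,\gamma-\beta\ra$. Taking $\beta=w\Psi$ and using
Lemma~\ref{lem:lip}, we get for any word $w$
$$
\la\Psi,wv^t\Psi\ra=\la\Psi,w\Psi\ra+q(t)+O\bigl(\|w\Psi-\Psi\|^2+e(t)^2\bigr).
$$
We apply this with $w=w_0^s$, removing $x_0^{-s}$ from $g_0$ by
Lemma~\ref{lem:lip}, and then with $w=v^{t'}$. It yields
$$
g_0(s,t)=g_0(s,0)+q(t)+O(\varepsilon),\qquad
q(t+t')=q(t)+q(t')+O(\varepsilon),
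$$
for $t,t',t+t'$ between $0$ and $s$. Let $M$ be the supremum of
$|q(t)-\frac tsq(s)|$ on this interval, and $M'$ its supremum on the half
containing $0$. The choices $t'=t$ and $t'=s-t$ give
$2M'\leq M+O(\varepsilon)$ and $M\leq M'+O(\varepsilon)$. Hence
$M=O(\varepsilon)$. As $g_0(s,s)=g_1(s,0)+o(1)$ by (b), this proves
\eqref{eq:affine}.
\end{proof}

\subsection{Interpolation}

We now prove \eqref{eq:main}. It is enough to work along a subsequence on which
$I_0,I_1$ have finite limits, denoted by the same letters. We may assume that
$g_0\to g$ weak-$*$ in $L^\infty(\R^2)$, and that $g_j(\cdot,0)\to G_j\in\cB$
weak-$*$ on $\R$, hence pointwise in the strip. Then \eqref{eq:affine} holds
almost everywhere for $g,G_0,G_1$, with $m=\re(2-G_0-G_1)$ and without the term
$o(1)$. Replacing $g(s,t)$ by $\overline{g(-s,-t)}$, and $G_j$ likewise, changes
the sign of $J$. So we suppose $J>0$.

The map $s\mapsto\tanh\pi s$ sends the strip onto the upper half-plane. There a
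non-negative harmonic function $u$ has $u(iy)/y$ non-increasing. By
Lemma~\ref{lem:g}(a) we obtain, first for finite $L$ and then in the limit,
\begin{equation}\label{eq:julia}
\re(1-G_j(iy))\leq I_j\,\frac{\tan\pi y}{\pi}.
\end{equation}
Letting $y\to0$ in Poisson's formula gives $\int_{-1}^1m(s)s^{-2}ds<\infty$.
Hence the right side $\varepsilon(s)$ of \eqref{eq:affine} satisfies
\begin{equation}\label{eq:small}
\int_{-\delta}^\delta\varepsilon(s)\,ds=o(\delta^2)\qquad(\delta\to0).
\end{equation}

Next we extend $g$ in both variables, by the argument of the Malgrange--Zerner
flat tube theorem. By Lemma~\ref{lem:g}(a,b), if $\|k\|_{L^1}\leq1$, both
functions
\begin{equation}\label{eq:two}
s\mapsto\int g(s,t)k(t)\,dt\qquad\text{and}\qquad
s\mapsto\int e^{iJst}g(s,s+t)k(t)\,dt
\end{equation}
belong to $\cB$. Let $k_n(t)=\sqrt{n/\pi}\,e^{-nt^2}$ and
$$
\Gamma_n(s,\tau)=\int e^{iJt^2/2}g(s,t)\,k_n(\tau-t)\,dt .
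$$
By the first family in \eqref{eq:two}, $\Gamma_n$ extends holomorphically to $s$
in the strip and $\tau\in\C$. It is bounded when $\im\tau$ is bounded, and
bounded by $1$ for real $\tau$. For real $s$ and $r$,
$$
\Gamma_n(s,s+r)=e^{iJs^2/2}\int e^{iJst}g(s,s+t)\,e^{iJt^2/2}k_n(r-t)\,dt .
$$
By the second family and boundary uniqueness,
$|\Gamma_n(s,s+r)|\leq e^{-J\re s\im s}$ for $s$ in the strip. The three lines
theorem in $\tau$ then gives
\begin{equation}\label{eq:tube}
|\Gamma_n(s,\tau)|\leq e^{-J\re s\im\tau}\qquad(0\leq\im\tau\leq\im s).
\end{equation}

We restrict to the curve
$$
\tau=f(s)=\frac1{2\pi}\ln(1-\mu+\mu e^{2\pi s}).
$$
One has $0\leq\im f(s)\leq\im s$, $f(0)=0$ and $f'(0)=\mu$. Define $s_0$ by
$e^{2\pi s_0}=(1-\mu)/\mu$. On the upper edge of the strip, $\im f$ equals $1/2$
for $\re s>s_0$ and vanishes for $\re s<s_0$. Since $\im f$ decays exponentially
as $\re s\to-\infty$, the functions $\Gamma_n(s,f(s))$ are uniformly bounded. Let
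$G$ be a limit point of them. From \eqref{eq:tube} and the Poisson kernel of the
strip, we get as $y\to0$
\begin{equation}\label{eq:upper}
\begin{aligned}
\ln|G(iy)|&\leq-\frac J2\int_{s_0}^\infty
\frac{\sigma\sin2\pi y}{\cosh2\pi\sigma+\cos2\pi y}\,d\sigma\\
&=-\frac{Jy}2\int_{s_0}^\infty\frac{\pi\sigma\,d\sigma}{\cosh^2\pi\sigma}+o(y)
=-\frac{J}{2\pi}H(\mu)\,y+o(y).
\end{aligned}
\end{equation}

It remains to bound $G(iy)$ from below. The function
$$
\Delta(s)=G(s)-\Bigl(1-\frac{f(s)}s\Bigr)G_0(s)-\frac{f(s)}sG_1(s)
$$
is holomorphic and bounded on $0<\im s\leq1/4$. For real $s\neq0$, the number
$f(s)$ lies strictly between $0$ and $s$. So \eqref{eq:affine} gives
$|\Delta(s)|\leq C\varepsilon(s)$ almost everywhere near $0$. We apply Cauchy's
formula at $iy$ to $\Delta(s)(2iy)^2/(s+iy)^2$ on this narrower strip. With
\eqref{eq:small} it gives
$$
|\Delta(iy)|\leq Cy^2\int_\R\frac{|\Delta(s)|}{(|s|+y)^3}\,ds+O(y^2)=o(y).
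$$
Moreover $f(iy)/iy=\mu+O(y)$, and $G_j(iy)\to1$ by \eqref{eq:julia}. Therefore
$$
\re G(iy)\geq1-\bigl((1-\mu)I_0+\mu I_1\bigr)y-o(y).
$$
Comparing with \eqref{eq:upper}, where $J/2\pi=|\nu|/6$, proves
Theorem~\ref{thm:main}.

\smallskip

\textbf{Equality case.} In the vacuum of a chiral conformal field theory with
central charge $|\nu|$, four arcs with cross-ratio $\eta$ formally give
$e^{-6I_0/|\nu|}=\eta$ and $e^{-6I_1/|\nu|}=1-\eta$, see \cite{KLLMS}. This is
equality in \eqref{eq:four} for every $\eta$. On the lattice, the numerical
minima of $h$ in \cite{Siva} are $0.2312$ for $\nu=1$ and $0.4641$ for $\nu=2$,
while \eqref{eq:gap} gives $0.2310$ and $0.4621$. Neither fact is used in the
proof.

\section{The phase for free fermions}\label{sec:phase}

We prove Proposition~\ref{prop:phase}. Let $u=(v^{s+t})^{-1}v^sv^t$. By
Lemma~\ref{lem:loc}(c), it suffices to show that
$\la\Psi,u\Psi\ra\to e^{iJst}$, and we may first move the colouring by an
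isotopy. We choose one after which a single colour fills the complement of the
disc in Definition~\ref{def:family}. Since $\ph_X=\ph_{X^c}$, the scalar product
then only depends on the marginal on that disc. We are thus reduced to
$$
\lambda_L=\la\Omega,u\Omega\ra
$$
for a junction in the plane. We shall replace the entropy by polynomials, for
which everything is exponentially local.

\subsection{Polynomial flows}

Let $E$ be a smooth real function of projections $Q$, with $dE=\Tr(k\,dQ)$ for a
self-adjoint $k$. It generates the flow $\dot Q=i[k,Q]$, and its lift to Slater
vectors
$$
\dot\Phi=i\bigl(E(Q)+d\Gamma(k)-\Tr kQ\bigr)\Phi .
$$
This is the prequantum lift of a Hamiltonian flow \cite{Kostant}. It preserves
the form $\la\Phi,d\Phi\ra$, a constant $c$ generates the phase $e^{ics}$, and
the usual rules apply. Namely, if the paths $\gamma_s,\gamma_s'$ are generated by
$E_s,E_s'$, then $\gamma_s\gamma_s'$ is generated by
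$E_s+E_s'\circ\gamma_s^{-1}$, and $\gamma_s^{-1}\gamma_s'$ by
$(E_s'-E_s)\circ\gamma_s$.

For $r\geq1$, define a polynomial $F=F_r$ by
$$
F(0)=F(1)=0,\qquad F''(p)=-\sum_{k=0}^{r-1}\bigl(p^k+(1-p)^k\bigr).
$$
Then $F(p)=F(1-p)$, and $-F_r''$ increases to $-H''=1/p(1-p)$. Let
$E_X(Q)=\Tr F(n)$ with $n=XQX$. A Slater vector is a product of full or empty
modes, and of pairs $\sqrt p\,c^\dagger+\sqrt{1-p}\,c'^\dagger$ across $X$ and
$X^c$, where $p$ runs over the eigenvalues of $n$ in $(0,1)$. The flow of $E_X$
multiplies the two amplitudes of a pair by
$$
e^{is(F(p)+(1-p)F'(p))}\qquad\text{and}\qquad e^{is(F(p)-pF'(p))}.
$$
So it satisfies (F1), and (F2) for number preserving quasi-free unitaries. As
$r\to\infty$ these factors tend to $p^{-is}$ and $(1-p)^{-is}$. Hence the flow
converges pointwise to $\ph_X^s$.

\begin{lemma}\label{lem:gauss}
The flow of $E_X$ is Lipschitz on Slater vectors, uniformly in $r$ and in the
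dimension.
\end{lemma}

\begin{proof}
It fixes the diagonal blocks of $Q$, and sends $T=XQX^c$ to $e^{isF'(n)}T$. Let
$e_i$ be an eigenbasis of $n$, with eigenvalues $p_i$. Put
$$
\ell_{ij}^2=\max\bigl(p_i(1-p_j),\,p_j(1-p_i)\bigr),\qquad
\delta_{ij}=|H'(p_i)-H'(p_j)|\in[0,\infty].
$$
The vectors $Qe_i$ are orthogonal with norms $\sqrt{p_i}$, and the vectors
$(1-Q)e_i$ are orthogonal with norms $\sqrt{1-p_i}$. A tangent vector $dQ$ is
off-diagonal relative to $Q$. Hence $|dn_{ij}|\leq\ell_{ij}\zeta_{ij}$, with
$\sum\zeta_{ij}^2\leq4\|dQ\|_2^2$. We also have $TT^*=n(1-n)$ and, for
$p_i\neq p_j$,
$$
p_j(1-p_j)\leq\ell_{ij}^2,\qquad
|p_i-p_j|=\ell_{ij}^2(1-e^{-\delta_{ij}}),\qquad
|F'(p_i)-F'(p_j)|\leq\delta_{ij}.
$$
The derivative of a matrix function is given by divided differences, and equal
eigenvalues are covered by continuity. This gives
$$
\|d(e^{isF'(n)})\,T\|_2\leq
2\sup_{\delta>0}\frac{\min(2,|s|\delta)}{1-e^{-\delta}}\,\|dQ\|_2
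\leq2(2+|s|)\|dQ\|_2 .
$$
Now $\|d\Phi\|^2=|\la\Phi,d\Phi\ra|^2+\frac12\|dQ\|_2^2$, and the first term is
preserved. So the flow multiplies lengths by a bounded factor. Finally, two
Slater vectors at a small distance $\varepsilon$ are joined by a path of Slater
vectors of length $O(\varepsilon)$: rotate through the principal angles, then
adjust the phase.
\end{proof}

Let $\lambda_L^r$ be defined like $\lambda_L$, with these flows. Then
$\lambda_L^r\to\lambda_L$ as $r\to\infty$. Doubling $L$ amounts to dilating the
colouring, which is an isotopy. The proof of isotopy invariance in
Lemma~\ref{lem:loc}(c) only uses (F1), (F2) and the Lipschitz bound, and its error
is linear in that of $\cS$. So Proposition~\ref{prop:swap} and
Lemma~\ref{lem:gauss} give
\begin{equation}\label{eq:dyadic}
|\lambda^r_{2L}-\lambda^r_L|\leq CL^{-1/2},\qquad
\text{with $C$ independent of $r$.}
\end{equation}

\subsection{A Poisson bracket}

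We fix $r$ and let $L\to\infty$. We write $E\equiv E'$ if $E-E'=O(e^{-cL})$ on
every set of uniformly local projections with Chern number $\nu$. Entire
functions of such projections and of the projections on regions have uniformly
exponentially decaying kernels. Up to exponentially small errors, these kernels
only depend on nearby data. In particular the flows of the $E_X$ preserve uniform
locality for bounded times, and they preserve $\nu$ by continuity.

Let $J_j$ be the derivative of $E_{B_jC_j}$ along $x_j$. For the entropy this
would be the modular commutator of Kim, Shi, Kato and Albert \cite{KSKA}. We use
the following formula of Fan, Zhang and Gu \cite[\S2.2]{FZG}. If three sectors
$X,Y,Z$ partition the plane in a fixed cyclic orientation, then
\begin{equation}\label{eq:FZG}
2\pi i\Tr\bigl[(QXQ)^k,(QYQ)^l\bigr]=\nu\,\frac{k!\,l!}{(k+l)!}
=\nu\int_{\{\alpha,\beta\geq0,\ \alpha+\beta\leq1\}}d\alpha^k\wedge d\beta^l
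\qquad(k,l\geq1).
\end{equation}

\begin{lemma}\label{lem:J}
One has $J_1-J_0\equiv J^r$, where $J^r$ is a constant which tends to
$\pm\pi\nu/3$ as $r\to\infty$.
\end{lemma}

\begin{proof}
On the range of $Q$, let $a,b,c,d$ be the compressions of $A_j,B_j,C_j,D_j$. Put
$p=a+b$, $q=b+c$ and $\chi=F'$. From $\chi(XQX)XQ=XQ\chi(QXQ)$ we get
$$
J_j=i\Tr\bigl(\chi(q)\,b\,\chi(p)-\chi(p)\,b\,\chi(q)\bigr).
$$
If only two of the four parts are present, then $a,b,c,d$ commute and the
operator under the trace vanishes. Its kernel therefore decays exponentially away
from $N$ and the two triple points. The contribution of $N$ cancels in $J_1-J_0$.
That of a triple point may be computed with three infinite sectors.

Consider now $a,b,c,d$ as barycentric coordinates on a tetrahedron. The four
triple points correspond to its faces $ABC$, $ACD$, $ABD$, $BCD$, on which $b$
equals $p+q-1$, $0$, $q$, $p$ respectively. For $b=p$, $b=q$ and $b=1$, the
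operator above is $[\chi(q),p\chi(p)]$, $[q\chi(q),\chi(p)]$ and
$[\chi(q),\chi(p)]$. By \eqref{eq:FZG}, each face thus contributes $\nu/2\pi$
times the integral of
$$
\omega=b\,d\chi(q)\wedge d\chi(p)+\chi(p)\,d\chi(q)\wedge db
+\chi(q)\,db\wedge d\chi(p).
$$
Following the edges issued from $N$, one sees that the cyclic order at each
triple point is opposite to the order at $N$. Hence in $J_1-J_0$ the faces add up
to
$$
\pm\bigl([ABC]+[ACD]-[ABD]-[BCD]\bigr),
$$
which is the oriented boundary of the tetrahedron. We have
$d\omega=db\wedge d\chi(p)\wedge d\chi(q)$. For given $p,q$, the coordinate $b$
ranges over an interval of length $\min(p,q,1-p,1-q)$. Stokes' formula gives the
constant
$$
J^r=\pm\frac\nu{2\pi}\int_0^1\!\!\int_0^1
\min(p,q,1-p,1-q)\,F_r''(p)F_r''(q)\,dp\,dq ,
$$
with a sign independent of $r$. By monotone convergence, and in the variables
$\alpha=H'(p)$, $\beta=H'(q)$, the integral tends to
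$$
\int_{\R^2}\frac{d\alpha\,d\beta}{1+e^{\max(|\alpha|,|\beta|)}}
=8\int_0^\infty\frac{\alpha\,d\alpha}{1+e^\alpha}=\frac{2\pi^2}3 .\qedhere
$$
\end{proof}

\subsection{End of the proof}

Let
$$
E_0=E_{A_0B_0}+E_{B_0C_0}-E_{A_0}-E_{C_0},\qquad
E_1=E_{A_1B_1}+E_{B_1C_1}-E_{B_1}-E_{D_1},
$$
and $E=E_1-E_0$. The path $w_j^s$ is generated by $E_j\circ x_j^{-s}$. Hence
$v^s$ is generated by
$$
K_s=(E_1\circ x_1^{-s}-E_0\circ x_0^{-s})\circ w_0^s .
$$
With the notation above, $E_0=\Tr(F(p)+F(q)-F(a)-F(c))$. By the symmetry of $F$,
this operator vanishes when $b=0$ or $d=0$. So its kernel decays exponentially
away from $N$. Up to $\equiv$, the function $E_0$ thus only depends on $Q$ in a
neighbourhood of $N$ where the two partitions coincide. The same is true of
$E_1$.

We may therefore differentiate $E_0$ and $E_1$ along the flows of either
partition. By (F1), Lemma~\ref{lem:J} and the antisymmetry of the Poisson
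bracket,
$$
E\circ x_j^s\equiv E+sJ^r,\qquad E\circ y_j^s\equiv E-sJ^r,\qquad
E\circ z_j^s\equiv E .
$$
It follows that $K_s\equiv E\circ x_0^{-s}\circ w_0^s\equiv E-sJ^r$.

The remainder $R_s=K_s-E+sJ^r$ also has an exponentially small differential.
Indeed, by the chain rule its gradient $k$ has a uniformly exponentially decaying
kernel. So the curve $e^{\tau M}Qe^{-\tau M}$, with $M=[k,Q]$ and $|\tau|\leq1$,
stays uniformly local. Along it $R_s$ is $O(e^{-cL})$, and its second derivative
is $O(L^2)$. Its first derivative at $0$, which equals $\|[k,Q]\|_2^2$, is then
exponentially small.

Let $\psi^s$ be the flow of $E$. It is Lipschitz uniformly in $L$, since its
vector field on projections is a fixed polynomial in $Q$ and the regions, and it
preserves $\la\Phi,d\Phi\ra$. The path $\psi^{-s}v^s$ is generated by
$(R_s-sJ^r)\circ\psi^s$. Hence
$$
v^s\Phi\approx e^{-iJ^rs^2/2}\psi^s\Phi
$$
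for the Slater vectors $\Phi$ of uniformly local projections with Chern number
$\nu$. We apply this to $\Omega$ and $v^t\Omega$. As $\psi^s$ is a one-parameter
group, we get $\lambda_L^r\to e^{iJ^rst}$ when $L\to\infty$.

Summing \eqref{eq:dyadic} over the scales $2^kL$ now gives
$|\lambda_L^r-e^{iJ^rst}|\leq CL^{-1/2}$, uniformly in $r$. Letting $r\to\infty$
yields $|\lambda_L-e^{iJst}|\leq CL^{-1/2}$ with $J=\pm\pi\nu/3$. This proves
Proposition~\ref{prop:phase}.

\smallskip

\textbf{Further comments.} We have proved the lower bound in the conjecture of
\cite{Siva}, for a free fermion bulk and arbitrary disentanglers. We have not
proved that the bound is approached on the lattice. For this we only have the
physical construction and the numerical results of \cite{Siva}. The case of an
interacting bulk is not treated either. Free fermions enter the proof at two
places only, the exchange of copies in Definition~\ref{def:family} and
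Proposition~\ref{prop:phase}. Any family with these two properties satisfies
\eqref{eq:main}, with $|J|/2\pi$ in place of $|\nu|/6$.

\end{document}
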